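\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}}

\title[Closed Formulas for Codes over the Garcia--Stichtenoth Towers]{Closed Formulas for One- and Two-Point Codes over the Garcia--Stichtenoth Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give formulas for bases of the one-point Riemann--Roch spaces at every level of the optimal tower $x_{i+1}^q+x_{i+1}=x_i^q/(x_i^{q-1}+1)$ over $\F_{q^2}$, for every prime power $q$. They are obtained by applying a power of the Cartier operator to monomials. The same method gives an integral basis and, in large degree, bases for two-point divisors and for Kummer extensions of the tower, among them the first Garcia--Stichtenoth tower. As an application, we write down generator and parity-check matrices of codes attaining the Tsfasman--Vl\u adu\c t--Zink bound.
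\end{abstract}

\maketitle

\section{Introduction}

Goppa's construction~\cite{Goppa} turns curves over finite fields into linear codes. Take a function field of genus $g$ over $\F_{q^2}$, a sum $D=Q_1+\cdots+Q_N$ of distinct rational places, and a divisor $G$ whose support avoids them. The associated algebraic geometric code is
$$C_{\cL}(D,G)=\{(f(Q_1),\ldots,f(Q_N))\mid f\in\cL(G)\},$$
and its dual is the residue code $C_\Omega(D,G)$. To write down a generator matrix one needs a basis of the Riemann--Roch space $\cL(G)$.

For $\deg G<N$, the dimension and the minimum distance of a non-zero code $C_{\cL}(D,G)$ add up to at least $N+1-g$. Curves with $N/g\to q-1$ therefore give the Tsfasman--Vl\u adu\c t--Zink bound~\cite{TVZ}, which exceeds the Gilbert--Varshamov bound on an interval when $q\ge7$. Garcia and Stichtenoth found two towers of such curves with simple equations~\cite{GS1,GS2}. The second one is
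\begin{equation}\label{tower}
x_{i+1}^q+x_{i+1}=\frac{x_i^q}{x_i^{q-1}+1},
\end{equation}
and the first one is a Kummer extension of it. Since then it has been a problem to describe the spaces $\cL(mP_\infty)$ at all levels by formulas, where $P_\infty$ is the pole of $x_0$.

On a single Kummer extension of the line, the spaces supported at the totally ramified places can be described completely; see Maharaj~\cite{M} and Masuda, Quoos and Sep\'ulveda~\cite{MQS}. Much less is known for towers. Voss and H\o holdt~\cite{VH} found bases for the third field of the first tower, and Yang and Hu~\cite{YH} treated more general divisors on that field. For the tower~(\ref{tower}), Pellikaan, Stichtenoth and Torres~\cite{PST} determined the Weierstrass semigroup at $P_\infty$ at all levels, and partial results on bases appear in~\cite{ADKS}. Later work turned to algorithms: see Shum, Aleshnikov, Kumar, Stichtenoth and Deolalikar~\cite{SAKSD}, Leonard~\cite{L}, and, for a tame tower, Noseda, Oliveira and Quoos~\cite{NOQ}. The recent preprint~\cite{Enc} gives fast encoding algorithms, using a normalized basis of a square root of the inverse different. The obstacle to a formula is that monomials in the $x_i$ have poles at unramified places, and these poles have to be cancelled. For the same reason, the monomial bases of Madden~\cite{Mad} and of Marques and Ward~\cite{MW}, which require generators in a global standard form, do not apply to~(\ref{tower}).

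In this paper we solve the problem for the tower~(\ref{tower}), at every level $n$ and for every $q$. One operator cancels all the unwanted poles. Let $t$ be a suitable constant multiple of $x_0^q+x_0$. Every function has a unique expression
$$f=\sum_{j=0}^{q^n-1}f_j^{\,q^n}t^j,\qquad\text{and we put}\qquad T(f)=tf_0 .$$
We list monomials whose images under $T$ form a basis of $\cL(mP_\infty)$ whenever $m\ge2q^{n+1}-1$; this threshold is $2g+O(\sqrt g)$ for fixed $q$. Part of the list gives an integral basis. A triangular correction, which we also write as a formula, then produces a function for each non-gap, and so a basis for every $m$. We also treat two-point divisors and the first tower, the latter for $m$ larger than about three times its genus. The parameters of the resulting codes are the known ones, and we make no claim about encoding speed. What is new is the formulas for the functions.

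The operator $T$ is essentially a power of the Cartier operator. Its triangular shape in an Artin--Schreier extension is classical. It underlies the Deuring--Shafarevich formula, and Booher and Cais~\cite{BC} use it to compute Cartier matrices with respect to a known basis. Here the operator is used to produce the basis.

Section 2 collects what we need about the tower and the Cartier operator. Section 3 treats one-point divisors. Section 4 adds a second point and the remaining zeros of $t$, and then passes to Kummer extensions. Section 5 gives the matrices of the codes, with examples.

\section{Preliminary results}

Let $q$ be a power of the prime $p$, let $K$ be the algebraic closure of $\F_{q^2}$, and write $\wp(z)=z^q-z$. Fix $\alpha\in\F_{q^2}$ with $\alpha^{q-1}=-1$, and put
$$z_i=x_i/\alpha,\qquad t_i=\wp(z_i),\qquad t=t_0 .$$
Equation~(\ref{tower}) takes the three equivalent forms
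\begin{equation}\label{rel}
t_{i+1}=\frac{z_i^q}{1-z_i^{q-1}},\qquad \frac1{t_{i+1}}=\wp\Big(\frac1{z_i}\Big),\qquad t_it_{i+1}=-z_i^{q+1}.
\end{equation}
By the last one, each $t_i$ is up to sign a Laurent monomial in $t,z_0,\ldots,z_{i-1}$.

Let $F_{-1}=K(t)$ and $F_i=K(z_0,\ldots,z_i)$. We fix $n\ge1$ and set $F=F_n$ and $d=q^{n+1}$. It is convenient to work over $K$. All the functions that we construct in $F$ lie in $\F_p(z_0,\ldots,z_n)$, so they also give bases over $\F_{q^2}$.

By~(\ref{rel}), a place $P$ has $z_{i+1}(P)\in\F_q$ if and only if $z_i(P)=0$. Hence the zeros of $t$ in $F$ are the zero $P_0$ of $z_n$, at which all the $z_i$ vanish, and the places in the disjoint sets
$$S_r=\{P\mid z_r(P)\in\F_q^*\},\qquad 0\le r\le n .$$
We also write $S_r$ for the sum of these places. The ramification was determined by Garcia and Stichtenoth. We state their result in our coordinates, adding the bottom step $K(z_0)/K(t)$.

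\begin{proposition}[{\cite[Section 3]{GS2}}]\label{ram}
Each step $F_i/F_{i-1}$ is Galois of degree $q$, with automorphisms $z_i\mapsto z_i+\gamma$ for $\gamma\in\F_q$. A place that ramifies in a step is totally ramified there, with different exponent $2(q-1)$. Moreover:
\begin{enumerate}
\item only the zero and the pole of $t$ can ramify in $F/K(t)$;
\item the pole of $t$ is totally ramified, and $P_0$ is unramified;
\item for $l=\min\{2r,n\}$, the places of $S_r$ are unramified in $F_l/K(t)$ and totally ramified in $F/F_l$;
\item the $(q-1)d$ zeros of $t^{q-1}+1$ are rational over $\F_{q^2}$.
\end{enumerate}
\end{proposition}

Let $e_P$ be the ramification index of $P$ over $K(t)$, and put $\rho_r=\min\{r,n-r\}$. The set $S_r$ consists of $(q-1)q^{\rho_r}$ places, each with index $e_r=q^{\max\{0,n-2r\}}$. By transitivity, every place has different exponent $2e_P-2$ over $K(t)$. Thus
\begin{equation}\label{dlog}
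(dt/t)=(d-2)P_\infty+\sum_{t(P)=0}(e_P-2)P .
\end{equation}
Taking degrees, we see that $F$ has genus $g=d-Z$, where
\begin{equation}\label{Z}
Z=1+(q-1)\sum_{r=0}^nq^{\rho_r}=1+(q-1)\sum_{l=0}^nq^{\lfloor l/2\rfloor}
\end{equation}
is the number of zeros of $t$.

We write $\nu(f)=-v_{P_\infty}(f)$. For $u=(u_0,\ldots,u_n)$ in $U=\{0,\ldots,q-1\}^{n+1}$, let
$$z^u=z_0^{u_0}\cdots z_n^{u_n}\qquad\text{and}\qquad |u|=u_0q^n+u_1q^{n-1}+\cdots+u_n .$$
Every integer can be written uniquely as $s=jd+|u|$ with $j\in\Z$ and $u\in U$, and we put $M_s=t^jz^u$. Let $A$ be the ring of functions that are regular outside $P_\infty$ and the zeros of $t$.

\begin{proposition}\label{val}
The following statements hold.
\begin{enumerate}
\item The monomials $M_s$, $s\in\Z$, form a $K$-basis of $A$, and $\nu(M_s)=s$.
\item If $P\in S_r$, then $v_P(t_i)=e_rq^i$ for $i\le r$, and $v_P(t_i)<0$ for $i>r$. In addition, $v_{P_0}(t_i)=v_{P_0}(z_i)=q^i$.
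\item If $P$ is a zero of $t$, then $v_P(z^u)>-q^n$ for all $u\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~(\ref{rel}), the poles of the $z_i$ lie among $P_\infty$ and the zeros of $t$. The minimal polynomial of $z_i$ over $F_{i-1}$ has derivative $-1$, so the $z^u$ form a basis of $A$ over $K[t,1/t]$. At a pole of $z_i$ we have $v(t_{i+1})=v(z_i)$, and hence $v(z_{i+1})=v(z_i)/q$. In particular $\nu(z_i)=q^{n-i}$, and (1) follows. At a zero of $z_i$ we have $v(t_{i+1})=qv(z_i)=qv(t_i)$. At $P\in S_r$ we have $v_P(t_{r+1})=-v_P(t_r)$. This gives (2), and it shows that $v_P(z_{r+j})=-e_rq^{r-j}$ for $j\ge1$. Therefore $v_P(z^u)>-e_rq^r=-q^{n-\rho_r}$, which proves (3).
\end{proof}

Since $t$ is a separating element, each $f\in F$ has a unique expression $f=\sum_{j=0}^{q-1}f_j^{\,q}t^j$. We define
$$\psi(f)=f_0,\qquad \Psi=\psi^n,\qquad T(f)=t\,\Psi(f).$$
The map $\psi$ is additive, $\psi(h^qf)=h\psi(f)$, and $\psi(t^j)$ is $t^{j/q}$ or $0$ according as $q$ divides $j$ or not. By uniqueness, $\psi$ preserves $\F_p(z_0,\ldots,z_n)$ and each $F_i$. It also commutes with the automorphisms of $F_i/F_{i-1}$, and hence with the traces.

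The map $f\,dt/t\mapsto\psi(f)\,dt/t$ is the $(\log_pq)$-th power of the Cartier operator. That operator does not depend on the separating element used to define it~\cite{Serre}. So, for every place, every local parameter $\pi$ at it, and every $k\ge0$,
\begin{equation}\label{cartier}
f\,\frac{dt}t=\sum_jc_j\pi^j\frac{d\pi}\pi\quad\Longrightarrow\quad
\psi^k(f)\,\frac{dt}t=\sum_jc_{q^kj}^{1/q^k}\,\pi^j\frac{d\pi}\pi .
\end{equation}
Put $\delta_P(f)=-1-v_P(f\,dt/t)$. By~(\ref{dlog}),
\begin{equation}\label{delta}
\delta_P(f)=
\begin{cases}
1-v_P(tf), &\text{if } t(P)=0\\
\nu(tf)-(2d-1), &\text{if } P=P_\infty\\
-1-v_P(f), &\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{bound}
Let $f\in A$. Then $T(f)\in A$, and
\begin{enumerate}
\item $v_P(T(f))\ge1-\lfloor\delta_P(f)/q^n\rfloor$ at every zero $P$ of $t$;
\item $\nu(T(f))\le2d-1+\lfloor\delta_{P_\infty}(f)/q^n\rfloor$.
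\end{enumerate}
In each case equality holds if the fraction is an integer. If $f\in F_l$, then \textup{(1)} also holds at the zeros of $t$ in $F_l$, with $v_P$ and $\delta_P$ computed in $F_l$.
\end{lemma}

\begin{proof}
By~(\ref{cartier}), we have $\delta_P(\Psi(f))\le\lfloor\delta_P(f)/q^n\rfloor$ at every place, with equality if $q^n$ divides $\delta_P(f)$. Now apply~(\ref{delta}) to $\Psi(f)$. The first line of~(\ref{delta}) is valid in every $F_l$.
\end{proof}

By Proposition~\ref{val}, for every $u\in U$ we have
\begin{equation}\label{mon}
\delta_{P_\infty}(z^u)\le0\qquad\text{and}\qquad\delta_P(z^u)<q^n\ \text{ at every zero $P$ of $t$.}
\end{equation}

\section{The Riemann--Roch Space $\cL(mP_\infty)$}

In this section we construct bases for the one-point divisors. We begin with two lemmas on leading terms.

Write $u'\prec u$ if $u'_i<u_i$ at the largest index $i$ where $u'$ and $u$ differ. Let $V_u$ be the $K(t)$-span of the $z^{u'}$ with $u'\prec u$. We say that $f$ has \emph{leading term} $cz^u$, where $0\ne c\in K(t)$, if $f-cz^u\in V_u$. Note that $u_n$ is the most significant digit for $\prec$, whereas $u_0$ is the most significant digit for the pole order $|u|$. Let $l(u)$ be the largest index $l$ with $u_l\ne0$, and put $l(0)=0$.

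\begin{lemma}\label{triang}
Let $0\le a\le n$ and $h\in F_{a-1}$, and let $u\in U$ satisfy $u_i=0$ for $i<a$. Then $\psi^k(hz^u)-\psi^k(h)z^u\in V_u$ for all $k\ge1$.
\end{lemma}

\begin{proof}
For $f\in F_{i-1}$ and $0\le j<q$, the substitution $z_i=z_i^q-t_i$ gives
\begin{equation}\label{binom}
\psi(fz_i^j)=\sum_{c=0}^j(-1)^c\binom jc\,\psi(ft_i^c)\,z_i^{j-c}.
\end{equation}
All the coefficients $\psi(ft_i^c)$ lie in $F_{i-1}$. If $u\ne0$, take $i=l(u)$, $j=u_i$ and $f=hz^u/z_i^j$. The terms with $c\ge1$ lie in $V_u$, and the remaining term is $\psi(f)z_i^j$. The case $k=1$ follows by induction on the number of non-zero entries of $u$. Applied with $a=0$, this case shows that $\psi(V_u)\subseteq V_u$. The general case follows by iteration.
\end{proof}

\begin{lemma}\label{trace}
For $0\le a\le n$, the function $T(t_a^{-q^{n-a}})$ lies in $F_{a-1}$ and has leading term $(z_0\cdots z_{a-1})^{q-1}$.
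\end{lemma}

\begin{proof}
The function equals $t\,\psi^a(1/t_a)$, which lies in $F_{a-1}$. The trace of $z_i^j$ in $F_i/F_{i-1}$ is $0$ for $0\le j<q-1$, and $-1$ for $j=q-1$. Hence the coefficient of $(z_0\cdots z_{a-1})^{q-1}$ in any $h\in F_{a-1}$ is $(-1)^a\Tr_{F_{a-1}/K(t)}(h)$. Since $\sum_{\gamma\in\F_q}1/(z_i+\gamma)=-1/t_i$, the second form of~(\ref{rel}) gives
$$\Tr_{F_i/F_{i-1}}(1/t_{i+1})=-\wp(1/t_i).$$
The traces commute with $\wp$ and with $\psi$. The coefficient that we want is therefore $t\,\psi^a(\wp^a(1/t))$, where $\wp^a$ is the $a$-th iterate. Now $\wp^a(1/t)$ is $t^{-q^a}$ plus a combination of the $t^{-q^i}$ with $i<a$, and $\psi^a$ annihilates these. So the coefficient is $1$.
\end{proof}

Put $a(u)=\lceil l(u)/2\rceil$. We call $u$ \emph{special} if $u_i=q-1$ for all $i<a(u)$, and we define
$$H=\{|u|\mid u\text{ is special}\}\cup\{s\in\Z\mid s\ge d\}.$$
There are $(q-1)q^{\lfloor l/2\rfloor}$ non-zero special vectors with $l(u)=l$. By~(\ref{Z}) there are $Z$ special vectors in all, so $H$ omits exactly $g$ non-negative integers. For $s\in H$, let
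\begin{equation}\label{bs}
b_s=
\begin{cases}
T\big(z_a^{u_a}\cdots z_n^{u_n}\,t_a^{-q^{n-a}}\big), &\text{if } s=|u|\text{ with $u$ special and } a=a(u)\\[3pt]
T(z^u), &\text{if } s=d+|u|\text{ with } u\in U\\[3pt]
T\big(z_0^{\,s-2d+1}(z_0\cdots z_n)^{q-1}\big), &\text{if } s\ge2d.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
For every $m\ge2d-1$, the set $\{b_s\mid s\in H,\ s\le m\}$ is a basis of $\cL(mP_\infty)$. Moreover,
$$\{b_{|u|}\mid u\text{ is special}\}\cup\{b_{d+|u|}\mid u\text{ is not special}\}$$
is a $K[t]$-basis of the integral closure of $K[t]$ in $F$.
\end{theorem}

\begin{proof}
Write $b_s=T(\mu_s)$ as in~(\ref{bs}). Each $\mu_s$ lies in $A$, and so does $b_s$. We first show that $b_s$ is regular at the zeros of $t$. If $s\ge d$, then $\delta_P(\mu_s)<q^n$ at each such zero, by~(\ref{mon}) and because $z_0$ is regular there. Lemma~\ref{bound} gives $v_P(b_s)\ge1$.

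Suppose that $s=|u|$ with $u$ special, and put $l=l(u)$ and $a=a(u)$. Then $a\le l\le2a$ and $\mu_s\in F_l$. We work in $F_l$, using Propositions~\ref{ram} and~\ref{val} at level $l$. Let $P$ be a zero of $t$ in $F_l$. If $P\in S_r$ with $r<a$, then $1/t_a$ is regular at $P$, and $\delta_P(\mu_s)<q^l$. Otherwise $P=P_0$, or $P\in S_r$ with $2r\ge2a\ge l$. In both cases $e_P=1$ and $v_P(t_a)=q^a$, so
$$\delta_P(\mu_s)=-v_P(\mu_s)<q^l+q^n\le2q^n .$$
By Lemma~\ref{bound}, $v_P(b_s)\ge0$ in all cases.

We turn to $P_\infty$. If $s<2d$, then $\nu(\mu_s)\le d-1$, so $\delta_{P_\infty}(\mu_s)\le0$ and $\nu(b_s)\le2d-1$. If $s\ge2d$, then $\delta_{P_\infty}(\mu_s)=(s-2d+1)q^n$, and the equality case of Lemma~\ref{bound} gives $\nu(b_s)=s$.

Next we claim that
\begin{equation}\label{lead}
b_s\text{ has leading term }M_s\qquad\text{for all } s\in H\text{ with } s<2d .
\end{equation}
For $s\ge d$ this is Lemma~\ref{triang} with $a=0$ and $h=1$. For $s<d$ it follows from Lemma~\ref{triang} with $h=t_a^{-q^{n-a}}$, together with Lemma~\ref{trace}. Consequently the $2d-g$ functions $b_s$ with $s<2d$ are linearly independent over $K$. Since $d\ge g$, the Riemann--Roch Theorem shows that they form a basis of $\cL((2d-1)P_\infty)$. The remaining $b_s$ supply one function for each larger pole order. This proves the first statement.

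The basis $(z^u)$ has constant discriminant over $K(t)$, because $X^q-X-t_i$ has discriminant $\pm1$. By~(\ref{lead}), the family in the second statement is obtained from this basis by a triangular matrix of determinant $t^{d-Z}=t^g$. It therefore consists of integral elements and has discriminant $t^{2g}$, up to a constant. The discriminant of the integral closure is the power of $t$ with exponent $\sum_{t(P)=0}(2e_P-2)=2d-2Z=2g$. Hence the family is an integral basis.
\end{proof}

For $s<2d$, the pole order of $b_s$ may differ from $s$. To correct this, let $\beta\colon A\to A$ be the $K$-linear map with $\beta(M_s)=b_s$ for $s\in H$, $s<2d$, and with $\beta(M_s)=0$ for all other $s\in\Z$. Define
$$f_s=\beta^d(M_s)\quad\text{for } s\in H,\ s<2d,\qquad\qquad f_s=tf_{s-d}\quad\text{for } s\ge2d .$$

\begin{theorem}\label{allm}
For every $s\in H$, the pole divisor of $f_s$ is $sP_\infty$. Hence $H$ is the Weierstrass semigroup at $P_\infty$, and $\{f_s\mid s\in H,\ s\le m\}$ is a basis of $\cL(mP_\infty)$ for every $m\ge0$.
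\end{theorem}

\begin{proof}
It suffices to treat $s<2d$. Let $W$ be the span of the $M_j$ with $j\in H$ and $j<2d$, and let $\kappa\colon A\to W$ be the projection that deletes all other monomials. Consider the endomorphism $B=\kappa\beta$ of $W$. By~(\ref{lead}), $B-1$ maps each monomial $t^jz^u$ of $W$ into $V_u$. As $U$ has $d$ elements, $(B-1)^d=0$. Since $d$ is a power of $p$, this means that $B^d=1$. From $\beta=\beta\kappa$ we obtain $\kappa(f_s)=B^d(M_s)=M_s$.

The function $f_s$ lies in the image of $\beta$, which is $\cL((2d-1)P_\infty)$. Thus $f_s-M_s$ is a combination of monomials $M_j$ with $j\notin H$, and in particular with $j<d$. We must show that $j<s$ for all of them. This is clear if $s\ge d$. Let $s=|u|$ with $u$ special, and suppose that $M_j$ occurs with $s<j<d$, say $j=|u'|$. By~(\ref{lead}) we have $u'\prec u$, so $l(u')\le l(u)$ and $a(u')\le a(u)$. The first $a(u)$ digits of $u$ equal $q-1$, and since $|u'|>|u|$ the same is true of $u'$. Then $u'$ is special, which contradicts $j\notin H$.

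So $H$ consists of non-gaps. It omits exactly $g$ non-negative integers, and hence it is the whole semigroup.
\end{proof}

The equality between $H$ and the Weierstrass semigroup is the theorem of~\cite{PST}, written in terms of digits. The proof also characterizes $f_s$ for $s<2d$. It is the only function, regular outside $P_\infty$, of the form $M_s+\sum_{j\notin H}c_jM_j$.

The middle line of~(\ref{bs}) does not depend on the particular equations of the tower.

\begin{proposition}\label{general}
Let $E=K(t,z_0,\ldots,z_n)$ be any extension of $K(t)$ of degree $d=q^{n+1}$ with $\wp(z_i)\in K(t,z_0,\ldots,z_{i-1})$ for all $i$. Let $\Lambda\subset K$ be finite and non-empty, and let $S$ be the set of places of $E$ over $\Lambda\cup\{\infty\}$. Suppose that the $z_i$ are regular outside $S$, and that each $P\in S$ has different exponent $2e_P-2$. If $q^k$ exceeds every pole order of every $z^u$, then
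$$\psi^k\Big(\frac{t\,z^u}{t-\lambda}\Big)\frac{dt}t,\qquad u\in U,\ \lambda\in\Lambda,$$
is a basis of the space of differentials that are regular outside $S$ and have at most simple poles in $S$.
\end{proposition}

\begin{proof}
The logarithmic differential $dt/(t-\lambda)$ has at most simple poles, all in $S$, and it is fixed by the Cartier operator. By~(\ref{cartier}), the listed differentials lie in the space. The proof of Lemma~\ref{triang} applies to $E$, and shows that their leading terms are $z^u\,dt/(t-\lambda)$. So they are linearly independent over $K$. The extension is unramified outside $S$, and the Hurwitz formula reads $2g(E)-2=-2d+2d(\#\Lambda+1)-2\#S$. Hence the dimension $g(E)-1+\#S$ of the space equals $d\cdot\#\Lambda$.
\end{proof}

For instance, by~\cite{GS3}, the tower of van der Geer and van der Vlugt~\cite{GV} over $\F_8$ satisfies these hypotheses with $q=2$ and $\Lambda=\F_4$.

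\section{The Riemann--Roch Space $\cL(mP_\infty+m'P_0)$ and Its Extensions}

We now allow poles at the zeros of $t$, starting with $P_0$.

\begin{theorem}\label{twopoint}
Let $m\ge2d-1$ and $m'\ge0$. Then
$$\{b_s\mid s\in H,\ s\le m\}\cup\{T(z_n^{-i-1})\mid 1\le i\le m'\}$$
is a basis of $\cL(mP_\infty+m'P_0)$.
\end{theorem}

\begin{proof}
The only pole of $z_n^{-i-1}$ is $P_0$, where $\delta_{P_0}(z_n^{-i-1})=(i+1)q^n$. At $P_\infty$ and at the other zeros of $t$ we have $\delta_P(z_n^{-i-1})\le0$. By Lemma~\ref{bound}, $T(z_n^{-i-1})$ lies in $\cL((2d-1)P_\infty+iP_0)$ and has a pole of order exactly $i$ at $P_0$. The result follows from Theorem~\ref{main} and the Riemann--Roch Theorem.
\end{proof}

Distinct places of $S_r$ may give the same values to all the $z_i$. We separate them by residues. Let
$$U_r=\{u\in U\mid u_j=0\text{ for } j<r,\ \ u_r\le q-2,\ \ u_j=q-1\text{ for } j>2r\}.$$
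Like $S_r$, this set has $(q-1)q^{\rho_r}$ elements.

\begin{lemma}\label{residues}
The matrix $\big(\res_P(z^u\,dt/t)\big)_{P\in S_r,\,u\in U_r}$ is invertible.
\end{lemma}

\begin{proof}
We fix $r$ and use induction on the level $n\ge r$. If $n=r$, then $t$ is a local parameter at each $P\in S_r$, and the residue is $z_r(P)^{u_r}$. This is a Vandermonde matrix on $\F_q^*$.

Let $r<n\le2r$. Suppose that $f\ne0$ is a $K$-combination of the $z^u$ with $u\in U_r$, and that $f\,dt/t$ has residue zero at all places of $S_r$. Write $f=\sum_{i\le j}h_iz_n^i$ with $h_j\ne0$, where each $h_i$ is a combination of the corresponding monomials at level $n-1$. The automorphisms $\sigma_\gamma\colon z_n\mapsto z_n+\gamma$ permute $S_r$, and with the convention $0^0=1$ we have
$$\sum_{\gamma\in\F_q}\gamma^{\,q-1-j}\sigma_\gamma(f)=-h_j .$$
So $h_j\,dt/t$ has residue zero on $S_r$. These places are unramified in $F_n/F_{n-1}$, so the same holds in $F_{n-1}$. This contradicts the induction hypothesis.

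Finally, let $n>2r$. Each $P\in S_r$ is totally ramified over the place $P'$ of $F_{n-1}$ below it, so $\res_P(\eta)=\res_{P'}(\Tr\eta)$ for every differential $\eta$. Since $u_n=q-1$ and $\Tr(z_n^{q-1})=-1$, the matrix is the negative of the one at level $n-1$.
\end{proof}

For $0\le r\le n$, $i\ge1$ and $u\in U_r$, put
$$c_{r,i,u}=T\Big(\Psi(z^u)\,\big(1-z_r^{q-1}\big)^{-(i+1)q^{\rho_r}}\Big).$$

\begin{theorem}\label{multi}
Let $G=mP_\infty+m'P_0+\sum_{r=0}^nm_rS_r$, where $m\ge2d-1$ and $m',m_0,\ldots,m_n\ge0$. The functions in Theorem~\ref{twopoint}, together with
$$\{c_{r,i,u}\mid 0\le r\le n,\ 1\le i\le m_r,\ u\in U_r\},$$
form a basis of $\cL(G)$.
\end{theorem}

\begin{proof}
By~(\ref{cartier}) and~(\ref{mon}), the differential $\Psi(z^u)\,dt/t$ has at most simple poles. Its residue at $P$ is $\res_P(z^u\,dt/t)^{1/q^n}$. The zeros of $1-z_r^{q-1}$ are the places of $S_r$, and each has order $e_rq^r=q^{n-\rho_r}$. Hence
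$$h=\big(1-z_r^{q-1}\big)^{-(i+1)q^{\rho_r}}$$
has a pole of order $(i+1)q^n$ at each place of $S_r$, and no other poles. Lemma~\ref{bound} shows that $c_{r,i,u}\in\cL((2d-1)P_\infty+iS_r)$.

Let $\pi$ be a local parameter at $P\in S_r$. By~(\ref{cartier}), the coefficient of $\pi^{-i}$ in $c_{r,i,u}$ is
$$\gamma_{P,i}\cdot\res_P(z^u\,dt/t)^{1/q^{2n}},$$
where $\gamma_{P,i}\ne0$ does not depend on $u$. By Lemma~\ref{residues}, for fixed $r$ and $i$ these coefficients form an invertible matrix. Given a linear relation among the listed functions, consider for each $r$ the largest $i$ that occurs, and compare the coefficients of $\pi^{-i}$ on $S_r$. It follows that no $c_{r,i,u}$ occurs, and then the relation is trivial by Theorem~\ref{twopoint}. The number of functions is $\deg G+1-g=\dim\cL(G)$.
\end{proof}

Combining Theorem~\ref{multi} with the eigenspace decomposition used by Maharaj~\cite{M}, we can treat Kummer extensions of the tower.

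\begin{theorem}\label{kummer}
Let $E=F(y)$ with $y^k=\gamma t$, where $p\nmid k$ and $\gamma\in K^*$. Let $P'_\infty$ be the place of $E$ over $P_\infty$, and put
$$G_j=\Big\lfloor\frac{m-jd}k\Big\rfloor P_\infty+\sum_{r=0}^n\Big\lfloor\frac{je_r}k\Big\rfloor S_r,\qquad 0\le j<k .$$
If $m\ge(3k-1)d-k$, then the functions $y^jf$, where $0\le j<k$ and $f$ runs through the basis of $\cL(G_j)$ in Theorem~\ref{multi}, form a basis of $\cL(mP'_\infty)$.
\end{theorem}

\begin{proof}
The orders of the zeros and of the pole of $t$ are powers of $p$. So these places are totally ramified in $E/F$, and no others ramify. The space $\cL(mP'_\infty)$ is stable under the Galois group, and is therefore the direct sum of its intersections with the spaces $y^jF$. For $f\in F$, the valuation of $y^jf$ is $kv_P(f)+je_P$ above a zero $P$ of $t$, and it is $kv_{P_\infty}(f)-jd$ at $P'_\infty$. Hence the intersection with $y^jF$ is $y^j\cL(G_j)$. The hypothesis on $m$ ensures that $P_\infty$ has coefficient at least $2d-1$ in every $G_j$.
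\end{proof}

\section{Examples of Codes in the Garcia--Stichtenoth Towers}

Let $D$ be the sum of the $N=(q-1)d$ rational places at which $t^{q-1}=-1$. Our functions can be evaluated at these places without being expanded first.

\begin{proposition}\label{taylor}
Let $Q$ be a place in the support of $D$, and let $f\in A$ be defined over $\F_{q^2}$. If $c$ is the coefficient of $\tau^{q^n-1}$ in the expansion of $f/t$ at $Q$ in powers of $\tau=t-t(Q)$, then
$$T(f)(Q)=t(Q)^2\,c^{\,q^n}.$$
\end{proposition}

\begin{proof}
Apply~(\ref{cartier}) with $\pi=\tau$ and $k=n$, and compare the coefficients of $d\tau$. This gives $\Psi(f)(Q)/t(Q)=c^{1/q^n}$. Since $c\in\F_{q^2}$, we have $c^{1/q^n}=c^{q^n}$.
\end{proof}

The expansions needed here come from~(\ref{rel}) and from the identity
$$z_i=z_i(Q)-\sum_{j\ge0}\big(t_i-t_i(Q)\big)^{q^j}.$$

\begin{example}
Formulas~(\ref{rel}) and~(\ref{binom}) compute $\psi$ without extracting roots. They give
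$$\psi(z_0)=z_0,\qquad\psi(z_1)=z_1-z_0,\qquad\psi(z_2)=z_2-z_1+\frac{z_1^2(1-z_0^{q-1})}{z_0}.$$
The last term cancels the poles of $z_2$ on $S_1$. For $q=2$ and $n=2$ we have $d=8$, $g=3$ and $H=\{0,4,5,6,\ldots\}$. Here $b_5=(1+z_0)^2(z_2+z_1+z_1/z_0)$, and Theorem~\ref{allm} gives
\begin{align*}
f_4&=z_0, & f_5&=(1+z_0)(z_2+z_1/z_0),\\
f_6&=(1+z_0)z_1, & f_7&=(1+z_0)z_1(z_2+1/z_0).
\end{align*}
\end{example}

\begin{example}\label{gen}
Let $2d-1\le m<N$. The code $C_{\cL}(D,mP_\infty)$ has parameters $[N,\,m+1-g,\,\ge N-m]$. Since $g/N<1/(q-1)$, these codes attain the Tsfasman--Vl\u adu\c t--Zink bound. By Theorem~\ref{main}, the matrix $(b_s(Q))$ is a generator matrix. By Proposition~\ref{taylor}, each of its entries is given by one Taylor coefficient of a monomial. For $m+m'<N$, adjoining the rows that come from $z_n^{-2},\ldots,z_n^{-m'-1}$ gives a generator matrix of the two-point code $C_{\cL}(D,mP_\infty+m'P_0)$. When $q=7$ and $n=2$, for instance, we have $d=343$ and $g=288$, and we obtain the one-point codes $[2058,\,m-287,\,\ge2058-m]$ over $\F_{49}$ for $685\le m\le2057$.
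\end{example}

\begin{example}
The differential $\eta=dt/(t^{q-1}+1)$ has residue $t(Q)$ at each place $Q$ of $D$. By~(\ref{dlog}),
$$G'=(\eta)+D-mP_\infty=\big((q-1)d-2-m\big)P_\infty+\sum_{r=0}^n(2e_r-2)S_r .$$
The code $C_\Omega(D,mP_\infty)$ consists of the residue vectors of the differentials $f\eta$ with $f\in\cL(G')$, that is, of the vectors $(t(Q)f(Q))_Q$. Theorem~\ref{multi} applies to $G'$ when $m<(q-3)d$, and then it gives a full set of parity checks for $C_{\cL}(D,mP_\infty)$. For $q\ge5$, this range and the one in Example~\ref{gen} together cover all $m<N$. Thus each of these codes has a generator matrix or a set of parity checks in closed form, without the correction $\beta^d$.
\end{example}

\begin{example}
The first Garcia--Stichtenoth tower~\cite{GS1} starts from $\F_{q^2}(y_0)$ and is defined by
$$x_i^q+x_i=y_i^{q+1},\qquad y_{i+1}=x_i/y_i .$$
The $x_i$ satisfy~(\ref{tower}), and $y_0^{q+1}=-\alpha t$. So the $(n+2)$-th field of this tower is the Kummer extension in Theorem~\ref{kummer} with $k=q+1$ and $\gamma=-\alpha$. We obtain a basis of $\cL(mP'_\infty)$, defined over $\F_{q^2}$, at every level and for all $m\ge(3q+2)q^{n+1}-q-1$. The field studied in~\cite{VH,YH} is the case $n=1$. Our method does not give formulas for smaller $m$ in this tower, nor does it give its Weierstrass semigroups.
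\end{example}

\begin{thebibliography}{99}

\bibitem{ADKS} I.~Aleshnikov, V.~Deolalikar, P.~V.~Kumar and H.~Stichtenoth, \emph{Towards a basis for the space of regular functions in a tower of function fields meeting the Drinfeld--Vladut bound}, in: Finite Fields and Applications (Augsburg, 1999), Springer, 2001.

\bibitem{BC} J.~Booher and B.~Cais, \emph{Iwasawa theory for $p$-torsion class group schemes in characteristic $p$}, arXiv:2107.12555.

\bibitem{GS1} A.~Garcia and H.~Stichtenoth, \emph{A tower of Artin--Schreier extensions of function fields attaining the Drinfeld--Vl\u adu\c t bound}, Invent. Math. 121 (1995), 211--222.

\bibitem{GS2} A.~Garcia and H.~Stichtenoth, \emph{On the asymptotic behaviour of some towers of function fields over finite fields}, J. Number Theory 61 (1996), 248--273.

\bibitem{GS3} A.~Garcia and H.~Stichtenoth, \emph{Some Artin--Schreier towers are easy}, Mosc. Math. J. 5 (2005), 767--774.

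\bibitem{GV} G.~van der Geer and M.~van der Vlugt, \emph{An asymptotically good tower of curves over the field with eight elements}, Bull. London Math. Soc. 34 (2002), 291--300.

\bibitem{Goppa} V.~D.~Goppa, \emph{Codes on algebraic curves}, Soviet Math. Dokl. 24 (1981), 170--172.

\bibitem{L} D.~A.~Leonard, \emph{Finding the defining functions for one-point algebraic-geometry codes}, IEEE Trans. Inform. Theory 47 (2001), 2566--2573.

\bibitem{Mad} D.~J.~Madden, \emph{Arithmetic in generalized Artin--Schreier extensions of $k(x)$}, J. Number Theory 10 (1978), 303--323.

\bibitem{M} H.~Maharaj, \emph{Code construction on fiber products of Kummer covers}, IEEE Trans. Inform. Theory 50 (2004), 2169--2173.

\bibitem{MW} S.~Marques and K.~Ward, \emph{Holomorphic differentials of certain solvable covers of the projective line over a perfect field}, arXiv:1507.07023.

\bibitem{MQS} A.~M.~Masuda, L.~Quoos and A.~Sep\'ulveda, \emph{One- and two-point codes over Kummer extensions}, arXiv:1510.06425.

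\bibitem{NOQ} F.~Noseda, G.~Oliveira and L.~Quoos, \emph{Bases for Riemann--Roch spaces of one point divisors on an optimal tower of function fields}, arXiv:1106.6335.

\bibitem{PST} R.~Pellikaan, H.~Stichtenoth and F.~Torres, \emph{Weierstrass semigroups in an asymptotically good tower of function fields}, Finite Fields Appl. 4 (1998), 381--392.

\bibitem{Serre} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, in: Symposium Internacional de Topolog\'ia Algebraica, Mexico City, 1958, 24--53.

\bibitem{SAKSD} K.~W.~Shum, I.~Aleshnikov, P.~V.~Kumar, H.~Stichtenoth and V.~Deolalikar, \emph{A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert--Varshamov bound}, IEEE Trans. Inform. Theory 47 (2001), 2225--2241.

\bibitem{TVZ} M.~A.~Tsfasman, S.~G.~Vl\u adu\c t and Th.~Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound}, Math. Nachr. 109 (1982), 21--28.

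\bibitem{VH} C.~Voss and T.~H\o holdt, \emph{An explicit construction of a sequence of codes attaining the Tsfasman--Vl\u adu\c t--Zink bound: the first steps}, IEEE Trans. Inform. Theory 43 (1997), 128--135.

\bibitem{YH} S.~Yang and C.~Hu, \emph{Weierstrass semigroups from a tower of function fields attaining the Drinfeld--Vl\u adu\c t bound}, arXiv:1911.04269.

\bibitem{Enc} \emph{Two fast encoding algorithms for AG codes from the Garcia--Stichtenoth towers}, preprint, arXiv:2612.19112.

\end{thebibliography}

\end{document}
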